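\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\pb}{\bar p}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\mathsf{e}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\Es}{E_{\mathrm{sym}}}
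\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\me}[3]{\langle #1|\,#2\,|#3\rangle}

\title{Non-invertible symmetries and the finite-size gap\\ of lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic anyon chains built on a unitary fusion category $\C$, with arbitrary finite-range interactions. Let $r$ be the smallest rank of a module category over $\C$. We prove that, if a ground state of the chain with $N$ sites is symmetric under the topological operators, then at least $r$ energy levels lie within $O(\log^2N/N)$ of the lowest one. Neither integrability nor translation invariance is assumed. The number $r$ is optimal, and the rate is optimal up to the logarithms. The method also gives a gap $O(\log^2N/N)$ for translation-invariant spin chains with a projective on-site symmetry, which extends the Lieb--Schultz--Mattis bound to discrete groups. The main tool is an inequality for polynomials of a local Hamiltonian. It implies that a gap much larger than $\log^2N/N$ makes distant arcs independent in trace norm.
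\end{abstract}

\section{Introduction}

A topological line in a 2d model is a seam of modified weights which can be deformed at no cost. Such lines were analysed in rational Conformal Field Theory (CFT) by Petkova and Zuber \cite{PZ01}. They form a fusion category $\C$, and they act as symmetries which need not be invertible. On the lattice they are realised exactly by anyon chains \cite{Feiguin07} and by the related face models \cite{AFM20}. For Temperley--Lieb (TL) interactions, Ikhlef \cite{Ikhlef26} recently decomposed the space of states of these models, computed the action of the topological operators, and derived the modular transformation of the characters. However, the topological operators commute with \emph{every} interaction built from $\C$, and most of these interactions are not solvable. One would like to know what the symmetry alone implies for the spectrum.
\medskip

Field theory makes a definite prediction \cite{CLSWY19,TW24,BBST26}. In a gapped phase, the vacua should be the simple objects of a module category over $\C$. At a conformal point, the level spacing on a ring of $N$ sites is of order $1/N$. Let $r(\C)$ be the smallest rank of a module category. In both cases one expects at least $r(\C)$ levels within $O(1/N)$ of the ground state. The integer $r(\C)$ exceeds one exactly when $\C$ has no fibre functor, and in particular whenever a quantum dimension is not an integer.
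\medskip

A bound of this form is known for continuous symmetries. Lieb, Schultz and Mattis \cite{LSM61} and Affleck and Lieb \cite{AL86} produced a state of energy $O(1/N)$ by a slow $U(1)$ twist. A discrete symmetry allows no such twist. For discrete groups, a unique gapped ground state was excluded by Ogata and Tasaki \cite{OT19}, by Ogata, Tachikawa and Tasaki \cite{OTT21} and by Kapustin and Sopenko \cite{KS24}. These proofs work in infinite volume, through the split property \cite{Matsui13} and the area law \cite{Hastings07}. For fusion categories there are results on matrix product states \cite{GLM23} and on Kramers--Wannier duality \cite{SSS24}. There is also the operator-algebraic theorem of Evans and Jones \cite{EJ25}, where gaplessness is a categorical property of a state and no Hamiltonian appears. To our knowledge, none of these works gives a rate at which the gap must close.
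\medskip

In this paper we prove the predicted bound, up to a factor $\log^2N$, for all unitary fusion categories and all finite-range interactions (Theorem~\ref{thm:main}). We obtain the same rate for spin chains with a discrete projective symmetry (Theorem~\ref{thm:spin}).

The difficulty is the following. A gap $\Delta$ makes correlation functions decay as $e^{-c\Delta\ell}$ at distance $\ell$. An argument based on the split property needs more, namely decay in trace norm. The usual way to obtain it is to multiply by a power of the effective Schmidt rank \cite{BH15}. The area law of \cite{AKLV13} bounds this rank by roughly $e^{1/\Delta}$, so this route requires $\ell\gtrsim\Delta^{-2}$. That is harmless at fixed gap, where ground states are now well understood \cite{DFC25}, but it cannot lead to a rate close to $1/N$. We show that, for arcs at distance proportional to $N$, a gap of order $\log^2N/N$ is already enough (Theorem~\ref{thm:fact}).

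The proof uses the word counting of Arad, Kitaev, Landau and Vazirani \cite{AKLV13}. By itself, this counting loses a factor exponential in $\ell$. The new step is to apply it to a high power of an operator, so that this factor is paid only once and disappears when we take the root. We combine the resulting inequality with the energy filter of \cite{Fredenhagen85,HK06}. That spectral information should control the split property is an idea of Buchholz and Wichmann \cite{BW86}. The construction of a module category from the sectors created by seams follows the point of view of \cite{EJ25}.
\medskip

Section~\ref{sec:models} defines the models and states the results. Section~\ref{sec:fact} proves the factorisation in trace norm, and Section~\ref{sec:modules} deduces the bounds on the gap. Section~\ref{sec:examples} treats the examples of \cite{Ikhlef26}. The standard facts (F1)--(F5) used in the proofs are stated in the Appendix.

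\section{Lattice models with arbitrary local interactions}
\label{sec:models}

\subsection{Definition of the models}

\paragraph{Constrained chains.}
Fix a finite set of \emph{heights}. A graded space is a finite-dimensional Hilbert space $U=\bigoplus_{x,y}U_{xy}$, where $x,y$ are heights. Graded spaces and grading-preserving maps form a tensor category $\E$, with product $(UU')_{xz}=\bigoplus_yU_{xy}\otimes U'_{yz}$. A \emph{constrained chain} is a ring of $N$ sites carrying graded spaces $X_1,\dots,X_N$ of dimension at most $q$. Its states are the closed paths:
\begin{equation}
\V=\bigoplus_x(X_1X_2\cdots X_N)_{xx}\ \subset\ \Hc=X_1\otimes X_2\otimes\dots\otimes X_N\,.
\end{equation}
The projection onto $\V$ is $\Pi=\Pi_1\cdots\Pi_N$, where $\Pi_j$ forces the adjacent heights of the sites $j$ and $j+1$ to match. With a single height, this is an ordinary spin chain.

For an arc $I$ of the ring, let $X^I$ be the product in $\E$ of its sites, and let $\Ff_I=\End_\E(X^I)$. Extended by zero on unmatched configurations, these operators act on $\Hc$ and commute with $\Pi$. An arbitrary operator on the sites of $I$, or of two non-adjacent arcs $I,J$, can be compressed to $\Ff_I$ or $\Ff_I\otimes\Ff_J$. This does not change its matrix elements in $\V$, does not increase its norm, and sends products to products. We shall use this without comment. The reduced density matrix of $\chi\in\V$ on $I$ is denoted $\chi_I$. It belongs to $\Ff_I$, and we also view it as a functional on $\Ff_I$.

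A \emph{local Hamiltonian} of range $R$ is
\begin{equation}\label{eq:H}
H=\sum_{j=1}^Nh_j\,,\qquad h_j=h_j^\dag\in\Ff_{\{j,\dots,j+R-1\}}\,,\qquad\|h_j\|\le1\,.
\end{equation}
Its eigenvalues on $\V$, counted with multiplicity, are $E_1\le E_2\le\cdots$.

\paragraph{Anyon chains.}
Let $\C$ be a unitary fusion category, with quantum dimensions $d(\cdot)$, and let $a$ be a nonzero object. The heights are the simple objects, and every site carries $X_{xy}=\Hom(x,a\otimes y)$, with inner product given by $\langle u,v\rangle\id_x=u^\dag v$. Composition of morphisms identifies $\V$ with the periodic space of \cite{Ikhlef26}:
\begin{equation}
\Vh(N)=\bigoplus_x\Hom(x,a^{\otimes N}\otimes x)\,.
\end{equation}
An \emph{anyonic Hamiltonian} is a local Hamiltonian whose terms belong to $\End(a^{\otimes R})$, acting by composition on $R$ consecutive sites. The terms may depend on $j$ and on $N$. We do not assume that $\C$ is braided or multiplicity-free.

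\subsection{Topological symmetries}

\paragraph{Seams.}
A seam with label $p\in\C$ is an extra site carrying the graded space $[p]_{xy}=\Hom(x,y\otimes p)$. Composition gives $[p][p']\cong[p'\otimes p]$. We use the following standard properties \cite{AFM20}.
\begin{itemize}
\item[(S1)] The $F$-move is a unitary $[p]X\to X[p]$ which moves the seam across a site. It is natural in $p$, and moving $[p][p']$ is the same as moving each seam in turn. Moving a seam across $R$ sites intertwines the actions of $\End(a^{\otimes R})$.
\item[(S2)] The standard duality morphisms of $\C$, once normalised, are isometries $\gamma_p:1\to[p][\pb]$ and $\bar\gamma_p:1\to[\pb][p]$ which create a pair of seams. They satisfy $(\id\otimes\bar\gamma_p^\dag)(\gamma_p\otimes\id)=d(p)^{-1}\id$.
\end{itemize}

\paragraph{Symmetric states.}
The topological operators act on $u\in\Hom(x,a^{\otimes N}\otimes x)$ as
\begin{equation}
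Y_p\cdot u=\sum_{y}\sum_t(\id\otimes t^\dag)(u\otimes\id_p)\,t\,,
\end{equation}
where $t$ runs over an orthonormal basis of $\Hom(y,x\otimes p)$. They obey the fusion rules, and they commute with every anyonic Hamiltonian. If we create a pair with $\gamma_p$, carry the seam $\pb$ around the ring, and annihilate the pair with $\bar\gamma_p^\dag$, we obtain $Y_{\pb}/d(p)$. In particular $\|Y_p\|\le d(p)$.

We call a vector $\psi$ \emph{symmetric} if $\|Y_p\psi\|=d(p)\|\psi\|$ for all simple $p$. The symmetric vectors form a subspace, invariant under $H$. For $v\in\Hom(1,a^{\otimes N})$, the vector $\bigoplus_xd(x)\,v\otimes\id_x$ has eigenvalues $Y_p=d(p)$, so it is symmetric. If all simple objects are invertible, every vector is symmetric. We write $\Es$ for the lowest eigenvalue of $H$ on the symmetric subspace.

\subsection{Statement of the results}

The rank of a semisimple module category is its number of simple objects, and $r(\C)$ is the smallest nonzero rank. It is the same for left and right modules, and it is at most the rank of $\C$.

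\begin{theorem}\label{thm:main}
Fix $\C$, $a$ and $R$, and let $r=r(\C)$. There is a constant $C$ such that, for every $N\geq\max(R,2)$ with $\Hom(1,a^{\otimes N})\neq0$ and every anyonic Hamiltonian of range $R$ on $\Vh(N)$,
\begin{equation}\label{eq:main}
E_r-E_1\le C\left(\Es-E_1+\frac{\log^2N}{N}\right).
\end{equation}
In particular, if some ground state is symmetric, then $E_r-E_1\le C\log^2N/N$.
\end{theorem}

The condition on $N$ ensures that $\Es$ and $E_r$ exist. The index $r$ cannot be raised in general: each indecomposable module category is realised by a gapped commuting-projector chain, with one ground state per simple object \cite{BBST26}. Section~\ref{sec:examples} shows that the term $\Es-E_1$ cannot be dropped and that the power of $N$ is optimal.

\begin{theorem}\label{thm:spin}
Fix $R$ and a unitary projective representation $g\mapsto U_g$ of a group $G$ on $\Cbb^q$, with a nontrivial class in $H^2(G,U(1))$. There is a constant $C$ such that every local Hamiltonian of range $R$ on $(\Cbb^q)^{\otimes N}$, $N\geq2$, which commutes with the translation and with all $U_g^{\otimes N}$ satisfies $E_2-E_1\le C\log^2N/N$.
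\end{theorem}

Both results rest on the next one, which involves no symmetry.

\begin{theorem}\label{thm:fact}
Fix $q$, $R$, $D$ and $\eps>0$. There are constants $K,C,c>0$ with the following property. Let $H$ be a local Hamiltonian on a constrained chain, such that
\begin{equation}\label{eq:iso}
E_D-E_1\le\Delta/10\,,\qquad E_{D+1}-E_1\geq\Delta
\end{equation}
for some $\Delta\geq K\log^2N/N$. Let $P$ project on the $D$ lowest levels. If $A,B$ are arcs at distance at least $\eps N$, then every $z=\sum_\alpha u_\alpha v_\alpha$ with $u_\alpha\in\Ff_A$ and $v_\alpha\in\Ff_B$ satisfies
\begin{equation}\label{eq:fact}
\Big\|PzP-\sum_\alpha Pu_\alpha Pv_\alpha P\Big\|\le N^C\,e^{-cN\min(\Delta,1)}\,\|z\|\,,
\end{equation}
where $\|z\|$ is the operator norm in $\Ff_A\otimes\Ff_B$.
\end{theorem}

For $D=1$, this bounds the trace norm $\|\psi_{A\cup B}-\psi_A\otimes\psi_B\|_1$ in the ground state $\psi$.

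\section{Factorisation between distant arcs}
\label{sec:fact}

By grouping the sites in blocks of length between $R$ and $2R$ and dividing $H$ by $2R$, we may assume in this section that $R=2$. Each term $h_j$ then sits on a bond.

\subsection{An inequality for polynomials of the Hamiltonian}

For $z=\sum_\alpha u_\alpha v_\alpha$ as in Theorem~\ref{thm:fact} and any operator $g$ on $\Hc$, we set
\begin{equation}
z\star g:=\sum_\alpha u_\alpha\,g\,v_\alpha\,.
\end{equation}
This depends only on $z$ and $g$. For a general $g$, its norm can exceed $\|z\|\,\|g\|$ by a factor exponential in $N$.

\begin{lemma}\label{lem:poly}
Suppose that each of the two paths from $A$ to $B$ has at least $\ell\geq2$ bonds. Then for every polynomial $Q$ of degree at most $n$,
\begin{equation}\label{eq:poly}
\|z\star(Q(H)\Pi)\|\le(9q^4\ell)^{1+2n/\ell}\,\|z\|\,\|Q(H)\Pi\|\,.
\end{equation}
\end{lemma}

\begin{proof}
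Let $g=Q(H)\Pi$ and $Z=z\star g$, and normalise $\|g\|=\|z\|=1$. Let $O$ be the set of sites outside $A\cup B$, and let $M_A,M_B$ be the algebras of all operators on $\Hc_A,\Hc_B$. We fix an even integer $k$ and estimate $\|Z\|^k=\|(Z^\dag Z)^{k/2}\|$.

\emph{Replicas.} On $\Hc_A^{\otimes k}\otimes\Hc_O\otimes\Hc_B^{\otimes k}$, let $G=g_1g_2\cdots g_k$. Here $g_i$ is $g^\dag$ for odd $i$ and $g$ for even $i$. It acts on the $i$-th copies of $A$ and $B$, and on the single copy of $O$. For product basis vectors $\sigma,\sigma'$ of $\Hc_O$, we obtain a tensor $G_{\sigma\sigma'}=\me{\sigma}{G}{\sigma'}\in M_A^{\otimes k}\otimes M_B^{\otimes k}$. For $x\in M_A$ and $y\in M_B$ one has $z\star(xy)=yzx$. Hence
\begin{equation}\label{eq:Lambda}
\me{\sigma}{(Z^\dag Z)^{k/2}}{\sigma'}=\Lambda(G_{\sigma\sigma'})\,,
\end{equation}
where $\Lambda$ is the linear map defined by
\[
\Lambda\big((x_1\otimes\dots\otimes x_k)\otimes(y_1\otimes\dots\otimes y_k)\big)=(x_1z^\dag y_1)(y_2zx_2)\cdots(x_{k-1}z^\dag y_{k-1})(y_kzx_k)\,.
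\]

\emph{Norms.} Give $M_A^{\otimes k}$ and $M_B^{\otimes k}$ the Haagerup norms (F2). In the last formula the $x_i$ appear in their natural order, and so do the $y_i$. The formula therefore remains valid when they are rectangular matrices over $M_A$ and $M_B$, with independent matrix indices. This gives $\|\Lambda(L\otimes L')\|\le\|L\|_h\|L'\|_h$.

Next, let $\lambda,\lambda'$ be functionals of norm at most one on these two spaces, and represent them as in (F2) by contractions $V_i,V_i'$. Then
\[
(\lambda\otimes\lambda')(G_{\sigma\sigma'})=\me{\sigma}{(V_0\otimes V_0')\,g^\dag\,(V_1\otimes V_1')\,g\cdots g\,(V_k\otimes V_k')}{\sigma'}\,,
\]
which has modulus at most one. By (F1), we conclude that
\begin{equation}\label{eq:rank}
\|\Lambda(G_{\sigma\sigma'})\|\le\mathrm{rank}\,G_{\sigma\sigma'}\,,
\end{equation}
where the rank is that of a tensor in the product of $M_A^{\otimes k}$ and $M_B^{\otimes k}$.

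\emph{Counting.} Expand all the polynomials in $G$ into words in the $h_j$. The total length of a word is at most $kn$. Select $\ell$ bonds on each path from $A$ to $B$. In any word, some selected bond of each path occurs at most $kn/\ell$ times. Let $b_1,b_2$ be the first such bonds, starting from $A$. We group the words according to $(b_1,b_2)$, which gives at most $\ell^2$ groups.

Fix a group. Its two bonds cut the ring into an $A$-side and a $B$-side. Write each occurrence of $h_{b_1}$, $h_{b_2}$, $\Pi_{b_1}$ or $\Pi_{b_2}$ as a sum of at most $q^2$ product operators, whose factors on the $A$-side are matrix units. The \emph{pattern} of a term records these matrix units and, for each other letter $h_j$, only the side on which it lies. The coefficient of a word depends only on its pattern. Once the pattern is given, membership of the group is a condition on the $A$-side letters only: each selected bond before $b_1$ or $b_2$ must occur more than $kn/\ell$ times. So the sum of the terms of the group with a given pattern is a product of an operator on the $A$-side and an operator on the $B$-side.

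The $A$-side operator is determined by the pattern with its $B$-side letters deleted. This reduced pattern has at most $kn$ ordinary letters, and at most
\[
t:=k(1+2n/\ell)
\]
special ones. A special letter is either an occurrence of $b_1$ or $b_2$, with its matrix unit, or the end of a factor $g_i$, with the two matrix units coming from $\Pi$. There are at most $2q^2+q^4\le3q^4$ special letters to choose from, and the last letter of the pattern is special. The number of reduced patterns is thus at most
\[
\sum_{1\le t'\le t}\binom{kn+t'}{t'}(3q^4)^{t'}\le t\,\big[3e\,q^4(1+kn/t)\big]^t\le t\,(9q^4\ell)^t\,,
\]
since $kn/t\le\ell/2$. As $\sigma,\sigma'$ are product vectors, we get $\mathrm{rank}\,G_{\sigma\sigma'}\le\ell^2\,t\,(9q^4\ell)^t$.

\emph{Conclusion.} Summing \eqref{eq:Lambda} and \eqref{eq:rank} over $\sigma,\sigma'$ gives
\[
\|Z\|^k\le(\dim\Hc_O)^2\,\ell^2\,t\,(9q^4\ell)^{k(1+2n/\ell)}\,.
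\]
We take the $k$-th root and let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fact}}

We may assume that $N$ is large, that $\|z\|=1$ and, after adding a constant to $H$, that $E_1=0$. The spectrum on $\V$ then lies in $[0,2N]$. Let $\ell=\lceil\eps N\rceil$.

\paragraph{The filter.}
Define
\begin{equation}
\varphi(w)=\prod_{j\geq1}\left(\frac{\sin(16w/j^2)}{16w/j^2}\right)^2,\qquad
\mathcal D=\Big\{w\ :\ \Re w\geq\tfrac14\,,\ |\Im w|\le\tfrac1{64}\sqrt{\Re w}\Big\}\,.
\end{equation}
The function $\varphi$ is even, entire of exponential type less than $64$, and non-negative on $\Rbb$. One has $|\sin s/s|\le e^{|\Im s|}\min(1,1/|s|)$. For $w\in\mathcal D$, there are at least $\sqrt{\Re w}$ indices $j$ with $|16w/j^2|\geq4$. Hence
\[
|\varphi(w)|\le e^{64|\Im w|}\,16^{-\sqrt{\Re w}}\le e^{-\sqrt{\Re w}}\qquad\text{on }\mathcal D\,.
\]
Set $T=\frac{\ell}{11}(2q^2)^{-1/\eps}$ and $M=\lfloor T\Delta/64\rfloor$, so that $M\geq cN\Delta$ if $K$ is large. Let
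\[
\Theta(w)=\int_w^{w+\infty}\varphi(s)^Mds\Big/\int_\Rbb\varphi(s)^Mds\,.
\]
The denominator is at least $c/\sqrt M$. So $\Theta$ is an entire function with
\begin{equation}\label{eq:Theta}
\Theta(w)+\Theta(-w)=1\,,\qquad|\Theta(w)|\le Ce^{-M/2}\quad\text{on }\mathcal D\,.
\end{equation}
The derivative of $x\mapsto\Theta(\frac12-x/\Delta)$ is a probability density whose Fourier transform is supported in $[-T,T]$. Therefore
\begin{equation}\label{eq:Fourier}
\Theta\Big(\frac12-\frac x\Delta\Big)=\Theta\Big(\frac12\Big)+\int_{-T}^T\mu(t)\,\frac{e^{-itx}-1}{t}\,dt\,,\qquad|\mu(t)|\le1\,.
\end{equation}

\paragraph{Reduction to low energies.}
Let $|i\rangle,|k\rangle$ be two of the $D$ lowest eigenvectors, and let $u\in\Ff_A$, $v\in\Ff_B$. Apply \eqref{eq:Fourier} to $x=H-E_i$ and to $x=E_k-H$. Using $[u,v]=0$ and \eqref{eq:Theta}, we find
\begin{equation}\label{eq:split}
\begin{aligned}
\me{i}{uv}{k}={}&\me{i}{u\,\Theta\big(\tfrac{H-E_i}{\Delta}-\tfrac12\big)\,v}{k}+\me{i}{v\,\Theta\big(\tfrac{H-E_k}{\Delta}+\tfrac12\big)\,u}{k}\\
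&+\int_{-T}^T\mu(t)\,\me{i}{[e^{itH}ue^{-itH},v]}{k}\,\frac{dt}{t}\,.
\end{aligned}
\end{equation}
We take $u=u_\alpha$, $v=v_\alpha$ and sum over $\alpha$. By (F5), the integral is at most $C(2q^2)^{-N}\|u\|\|v\|$. Since $z$ is a sum of at most $q^{2N}$ products of contractions, the integrals contribute at most $C2^{-N}$ in total.

In the first two terms of \eqref{eq:split}, the intermediate states lie in $\V$. Consider those in the range of $P$. For $j\le D$ one has $|\sum_\alpha\me{i}{u_\alpha}{j}\me{j}{v_\alpha}{k}|\le1$, because this is a matrix element of $z$ in two copies of the ring. The same holds with $u_\alpha$ and $v_\alpha$ exchanged. By \eqref{eq:iso} and \eqref{eq:Theta}, the filter at $E_j$ equals $1+O(e^{-M/2})$ in the first term and $O(e^{-M/2})$ in the second. These intermediate states thus give $\sum_\alpha\me{i}{u_\alpha Pv_\alpha}{k}+O(e^{-M/2})$.

\paragraph{The levels above the gap.}
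It remains to bound $z\star g$ for $g=f(H)(\Pi-P)$, where $f(E)=\Theta(\frac{E-E_i}\Delta-\frac12)$. The second term of \eqref{eq:split} is treated in the same way, with $A$ and $B$ exchanged and the argument of $\Theta$ shifted by one. Put
\[
E(\theta)=\Delta+N(1-\cos\theta)\,,\qquad\eta=\frac{3\log(9q^4\ell)}{\ell}\,.
\]
We choose $K$ so large that $N\eta^2\le10^{-5}\Delta$. This is the step which requires a gap of order $\log^2N/N$. For $|\Im\theta|\le\eta\le1$, set $s=N(1-\cos\Re\theta)/\Delta$. Then
\[
\frac{\Re E(\theta)}\Delta\geq1+s-10^{-5}\,,\qquad\frac{|\Im E(\theta)|}{\Delta}\le3\sqrt{10^{-5}s}\,.
\]
So the argument of $\Theta$ in $f(E(\theta))$ lies in $\mathcal D$, and $|E(\theta)-E_j|\geq\Delta/2$ for $j\le D$.

Let $Q_0(E)=\prod_{j\le D}(E-E_j)$. The function $(f/Q_0)(E(\theta))$ is even, periodic and analytic for $|\Im\theta|\le\eta$. Hence it equals $\sum_{n\geq0}f_n\cos n\theta$, with
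\[
|f_n|\le C\,(2/\Delta)^D\,e^{-M/2}\,e^{-n\eta}\,.
\]
Now $\cos n\theta$ is a polynomial $t_n$ of degree $n$ in $E(\theta)$, bounded by one on $[\Delta,\Delta+2N]$. Since $Q_0(H)P=0$, we have
\[
g=\sum_nf_n\,Q_0(H)\,t_n(H)\,\Pi\,,\qquad\|Q_0(H)\,t_n(H)\,\Pi\|\le(2N)^D\,.
\]
Lemma~\ref{lem:poly} yields
\[
\|z\star g\|\le C\,(4N/\Delta)^De^{-M/2}\sum_{n\geq0}e^{-n\eta}\,(9q^4\ell)^{1+2(n+D)/\ell}\le N^Ce^{-M/2}\,.
\]
Collecting the errors for the $D^2$ pairs $(i,k)$ proves \eqref{eq:fact}.\qed

\section{From low-lying levels to module categories}
\label{sec:modules}

We consider a sequence of local Hamiltonians, with $q$ and $R$ fixed and $N\to\infty$. We say that it has \emph{$D$ isolated levels} if \eqref{eq:iso} holds with $N\Delta/\log^2N\to\infty$. We identify the range of $P$ with $\Cbb^D$ for each member of the sequence.

All limits are taken along a fixed free ultrafilter. Site $j$ is placed at the point $j/N$ of the circle $\Rbb/\Zbb$, and from now on arcs are fixed proper arcs of this circle, of positive length. We write $A\Subset A^+$ if the closure of $A$ lies in the interior of $A^+$. Let $\Fc_I$ be the ultraproduct of the algebras $\Ff_I$, that is, the C*-algebra of bounded sequences modulo those whose norm tends to zero. It acts on the ultraproduct of the spaces of states.

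For $u\in\Fc_I$, let $\Gamma(u)=\lim PuP$, a $D\times D$ matrix. The right-hand side of \eqref{eq:fact} tends to zero for every $\eps>0$. In particular,
\begin{equation}\label{eq:mult}
\Gamma(uv)=\Gamma(u)\Gamma(v)\qquad\text{if $u,v$ live on arcs at positive distance.}
\end{equation}

\subsection{Vacua and string operators}

\begin{lemma}\label{lem:vac}
There is an arc $W_0$ such that $\Zc=\Gamma(\Fc_I)$ is the same for all arcs $I\subset W_0$. It is a commutative unital $*$-algebra, so $\dim\Zc\le D$. Let $\xi$ be a unit vector in the range of a minimal projection of $\Zc$. For any arc $I\subset W_0$ and any arc $B$ at positive distance from $I$,
\begin{equation}\label{eq:dec}
\|\xi_{I\cup B}-\xi_I\otimes\xi_B\|_1\to0\,.
\end{equation}
\end{lemma}

We call such a vector $\xi$ a \emph{vacuum}.

\begin{proof}
Choose $W_0$ so as to minimise $\dim\Gamma(\Fc_{W_0})$. By monotonicity, all sub-arcs have the same image $\Zc$. Applying \eqref{eq:mult} to two separated sub-arcs shows that $\Zc$ is closed under products and commutative.

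The vector $\xi$ is a joint eigenvector of $\Zc$. So for $\xi'\in\Cbb^D$ orthogonal to $\xi$, the functional $\me{\xi}{\cdot}{\xi'}$ tends to zero on every bounded sequence in $\Ff_I$. Equivalently, its norm tends to zero. In \eqref{eq:fact}, expand the middle $P$ in an orthonormal basis containing $\xi$. Only the term $\xi_I\otimes\xi_B$ survives.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $A\Subset A^+$, and let $\xi^1,\dots,\xi^m\in\Cbb^D$. Let $\lambda$ be a positive functional on $\Fc_{A^+}$ with $\lambda\le\kappa\sum_i\xi^i_{A^+}$ for some constant $\kappa$. Then $\lambda(u)=0$ for every $u\in\Fc_A$ such that $\Gamma(u)\xi^i=0$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $\me{\xi^i}{vu}{\xi^j}\to0$ for every bounded sequence $v$ supported outside $A^+$. By (F4), there is a projection $\es\in\Fc_{A^+}$ with $(1-\es)\xi^i=0$ and $\es u\xi^i=0$ for all $i$. Then $\lambda(1-\es)=\lambda(u^\dag\es u)=0$. The Cauchy--Schwarz inequality gives $\lambda(u)=\lambda((1-\es)u)+\lambda(\es u)=0$.
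\end{proof}

We rescale the coordinate so that $W_0=[0,8]$, and we set $W=(1,3)$. Let $\Fc$ be the norm closure of the union of the $\Fc_I$ with $I\Subset W$. \emph{A vacuum $\xi$ defines a pure state on $\Fc$.} Indeed, if $0\le\lambda\le\xi$ on $\Fc$, Lemma~\ref{lem:dom} applied to $u-\xi(u)$ shows that $\lambda$ is proportional to $\xi$.
\medskip

The next lemma says that an overlap detected by an entangled operator on the two ends of a string is also detected by a product operator. The summability exponent in its proof is the one of Grothendieck's $2/3$ theorem \cite{Grothendieck55}.

Let $I\Subset I^+$ and $J\Subset J^+$, where $I^+,J^+\subset W_0$ are at positive distance. Split the ring into $I$, $J$, the collars $I'=I^+\setminus I$ and $J'=J^+\setminus J$, and the remainder $O$. A \emph{$k$-string} is a sum of at most $k$ tensor products of five contractions, one on each region. The factors on $I$ and $J$ may take values in enlarged spaces, for instance with a seam site added.

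\begin{lemma}\label{lem:string}
Let $\xi$ be a vacuum, and let $S,S'$ be $k$-strings with the same target space. For $z$ acting on the enlarged regions $I\cup J$, set $\Phi(z)=\me{S'\xi}{z}{S\xi}$. Let $\beta=\lim\sup_{u,v}|\Phi(u\otimes v)|$, where the supremum is over contractions $u$ on $I$ and $v$ on $J$. Then for every integer $L\geq1$,
\begin{equation}\label{eq:string}
\lim\|\Phi\|\le k^2L\,\beta+12\,k^4L^{-1/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The functional $\Phi$ is a sum of at most $k^2$ terms $\me{\xi}{\tilde z\,w}{\xi}$. Here $\tilde z$ is $z$ multiplied on both sides by product contractions on $I\cup J$, and $w=w_{I'}\otimes w_{J'}\otimes w_O$ is a product contraction.

By \eqref{eq:dec}, $I$ is asymptotically independent of the complement of $I^+$, and likewise for $J$. By (F3), there are isometries $V_1:\Hc_{I'}\to\mathcal R_1\otimes\mathcal S_1$ and $V_2:\Hc_{J'}\to\mathcal R_2\otimes\mathcal S_2$ after which the states of $I\mathcal R_1$ and of $J\mathcal R_2$ are asymptotically pure. Thus
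\[
V_1V_2\,\xi=\phi_1\otimes\phi_2\otimes\zeta+o(1)\,,
\]
with unit vectors $\phi_1$ on $I\mathcal R_1$ and $\phi_2$ on $J\mathcal R_2$, and a vector $\zeta$ on $\mathcal S_1\mathcal S_2O$ of norm at most one. The arcs $I^+$ and $J^+$ are also asymptotically independent. So $\xi=U(\hat\phi_1\otimes\hat\phi_2)+o(1)$, where $\hat\phi_1,\hat\phi_2$ purify $\xi_{I^+},\xi_{J^+}$, and $U$ is a contraction from the purifying spaces to $\Hc_O$.

Use the first expression in the bra and the second in the ket. Up to $o(1)\|z\|$, we get
\[
\me{\xi}{\tilde z\,w}{\xi}=\me{\phi_1\otimes\phi_2}{\tilde z}{\Xi}\,,
\]
where $\Xi$ is the partial inner product of $U^\dag w_O^\dag\zeta$ with $(V_1w_{I'}\hat\phi_1)\otimes(V_2w_{J'}\hat\phi_2)$. As a matrix between $I\mathcal R_1$ and $J\mathcal R_2$, the vector $\Xi$ is a product of three matrices of Hilbert--Schmidt norm at most one. The $j$-th singular value of each is at most $j^{-1/2}$. So the singular values of $\Xi$ satisfy $s_{3j-2}\le j^{-3/2}$, and hence $s_j\le6j^{-3/2}$.

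In each term, keep the $L$ largest singular values. The resulting functional $\Phi_L$ has tensor rank at most $k^2L$. The difference $\Phi-\Phi_L$ has norm at most $6k^2/L+o(1)$. On products of contractions it is at most $6k^2L^{-3/2}+o(1)$. By (F1),
\[
\|\Phi_L\|\le k^2L\,\big(\beta+6k^2L^{-3/2}+o(1)\big)\,,
\]
and \eqref{eq:string} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:module}
Suppose that a sequence of anyonic Hamiltonians has $D$ isolated levels, and that the range of $P$ contains a symmetric unit vector $\psi$. Then $\C$ has a nonzero semisimple module category of rank at most $D$.
\end{proposition}

\begin{proof}
Take $\psi$ as the first basis vector of $\Cbb^D$. Let $\xi$ be a vacuum obtained by normalising a nonzero component of $\psi$ along a minimal projection of $\Zc$. Then there is a constant $\kappa$ such that
\begin{equation}\label{eq:kappa}
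\xi\le\kappa\,\psi\qquad\text{as functionals on }\Fc_{W_0}\,.
\end{equation}

\emph{Step 1: the module category.}
For $I\Subset W$ and $p,p'\in\C$, consider $\Hom_\E(X^I[p],X^I[p'])$. It embeds in the same space for a larger arc: tensor with the identity of the new sites, and move the seam to the new right end. Taking ultraproducts, the union over $I$ and the norm closure, we obtain the morphism spaces $\Lc(p,p')$ of a C*-category, with $\Lc(1,1)=\Fc$. By (S1), the operation $f\mapsto f\otimes\id_{[p'']}$ of adding a seam on the right is compatible with the embeddings. So $\Lc$ is a module category over $\C$. The action extends normally to the bidual $\Lc^{**}$.

Define the partial trace $\tau_p(f)=(\id\otimes\gamma_p^\dag)(f\otimes\id_{[\pb]})(\id\otimes\gamma_p)$, from $\Lc^{**}(p,p)$ to $\Fc^{**}$. By (S2),
\[
f=d(p)\,(\id\otimes\bar\gamma_p^\dag)\,\Big(\big[(f\otimes\id_{[\pb]})(\id\otimes\gamma_p)\big]\otimes\id_{[p]}\Big)\,,
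\]
which gives the Pimsner--Popa inequality
\begin{equation}\label{eq:PP}
f^\dag f\le d(p)^2\,\tau_p(f^\dag f)\otimes\id_{[p]}\,.
\end{equation}
Since $\xi$ is pure on $\Fc$, its support $s\in\Fc^{**}$ is a minimal projection. Let $\M_p$ be the corner of $\Lc^{**}(p,p)$ cut out by $s\otimes\id_{[p]}$, and let $\omega_p=\xi\circ\tau_p$. On $\M_p$ one has $\tau_p(f)=\omega_p(f)s$. So \eqref{eq:PP} gives $\omega_p(e)\geq d(p)^{-2}$ for every nonzero projection $e\in\M_p$. It follows that the von Neumann algebra $\M_p$ is finite-dimensional. The subprojections of the $s\otimes\id_{[p]}$, for $p\in\C$, are therefore the objects of a nonzero semisimple module category $\M$.

Let $\rho$ be the direct sum of the simple objects of $\C$. Every simple object of $\M$ occurs in $s\otimes\id_{[\rho]}$. So the rank $m$ of $\M$ is the number of minimal central projections of $\M_\rho$. Their central supports $\zeta_1,\dots,\zeta_m$ in $\Lc^{**}(\rho,\rho)$ are mutually orthogonal, and $\omega_\rho(\zeta_i)\geq d(\rho)^{-2}$. We must show that $m\le D$.

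\emph{Step 2: states with two seams.}
Let $S_p$ be the isometry which creates a pair of seams at the point $2$, and moves the seam $\pb$ to the point $6$. Set $\chi=S_\rho\xi$. The algebra $\Lc(\rho,\rho)$ acts on the ultraproduct of the spaces with two seams: move the seam $\rho$ to the right end of the relevant arc, act, and move it back. By (S1), the state of $\chi$ on this algebra is $\omega_\rho$.

Fix $\epsilon>0$. By Kaplansky's density theorem, there are $\delta\in(0,\frac14)$ and contractions $b_1,\dots,b_m\in\Lc(\rho,\rho)$, supported in $[1+2\delta,3-2\delta]$, such that the vectors $\chi^i=b_i\chi$ satisfy
\[
\|\chi^i-\zeta_i\chi\|\le\epsilon\,.
\]
We take
\[
I=[1+\delta,3-\delta]\,,\qquad I^+=[\tfrac12,\tfrac72]\,,\qquad J=[5,7]\,,\qquad J^+=[\tfrac92,\tfrac{15}2]\,,
\]
and we count the seam sites as parts of $I$ and $J$. The complement of $I\cup J$ consists of the inner arc $A=(3-\delta,5)$ and an outer arc $B$.

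\emph{Step 3: the $\chi^i$ can be told apart on $A$.}
A bounded sequence of operators $u$ on $I$ compresses to an element of $\Lc(\rho,\rho)$. A bounded sequence $v$ on $J$ compresses to an operator commuting with this algebra. Both commute with the $\zeta_i$. Hence, for contractions $u,v$ and $i\neq j$,
\[
\lim|\me{\chi^i}{uv}{\chi^j}|\le2\epsilon\,.
\]
The operator $S_\rho$ is a product of $F$-moves, which pass a single seam site from one region to the next at four interfaces. Inserting a basis of this site at each interface shows that $b_iS_\rho$ is a $k$-string, with $k=(\dim[\bar\rho])^4$. This number does not depend on $\epsilon$ or $\delta$. Lemma~\ref{lem:string} with $L=\lceil\epsilon^{-2/3}\rceil$ now gives
\[
\lim|\me{\chi^i}{z}{\chi^j}|\le C\epsilon^{1/3}
\]
for all contractions $z$ on $I\cup J$, where $C$ depends only on $\C$.

By (F4), there are projections $\es_j$ on $A\cup B$ such that the matrix $\me{\chi^i}{\es_j}{\chi^i}$ tends to $\mathrm{diag}(\omega_\rho(\zeta_i))$ as $\epsilon\to0$. We fix $\epsilon$ so small that this matrix is invertible. The operator $b_iS_\rho$ acts within $[1+2\delta,6]$. This arc contains $A$ and is at positive distance from $B$. So \eqref{eq:dec} gives $\chi^i_{A\cup B}=\chi^i_A\otimes\xi_B+o(1)$. It follows that \emph{the $m$ functionals $\chi^i_A$ on $\Fc_A$ are linearly independent}.

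\emph{Step 4: the $\chi^i_A$ span at most $D$ dimensions.}
Let $A^+=[3-\frac32\delta,\frac{11}2]$. This arc lies between the seams and avoids the supports of the $b_i$. For simple $p$, start from $S_p\psi$ and carry the seam $\pb$ further around the ring, until it reaches the seam $p$. This does not change the state on $A^+$. Applying $\bar\gamma_p^\dag$ then gives $\psi^p=Y_{\pb}\psi/d(p)$, which is a unit vector because $\psi$ is symmetric. So before this last step the state was exactly $\bar\gamma_p\psi^p$, and therefore $(S_p\psi)_{A^+}=\psi^p_{A^+}$.

Each $\psi^p$ lies in the range of $P$, since $Y_{\pb}$ commutes with $H$. Using \eqref{eq:kappa}, we obtain on $\Fc_{A^+}$
\[
\chi^i_{A^+}\le(S_\rho\xi)_{A^+}\le\kappa\,(S_\rho\psi)_{A^+}=\kappa\sum_p\frac{d(p)}{d(\rho)}\,\psi^p_{A^+}\le\kappa\,\Tr\,\Gamma(\cdot)\,.
\]
By Lemma~\ref{lem:dom}, applied to a basis of $\Cbb^D$, each $\chi^i_A$ vanishes on the kernel of $\Gamma$. Hence $m\le\dim\Zc\le D$.
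\end{proof}

We can now prove Theorem~\ref{thm:main}. Suppose that no constant $C$ works. Then there is a sequence of anyonic Hamiltonians along which
\[
\frac{E_r-E_1}{\Es-E_1+\log^2N/N}\to\infty\,.
\]
Since $E_r-E_1\le2N$, we have $N\to\infty$. Put $g=E_r-E_1$. One of the $r$ open intervals $(10^{-j-1}g,10^{-j}g)$, $0\le j<r$, contains no excitation energy. Let $\Delta$ be its upper end. Along a subsequence, \eqref{eq:iso} holds with a fixed $D<r$. Moreover $N\Delta/\log^2N\to\infty$, and eventually $\Es-E_1\le\Delta/10$. Proposition~\ref{prop:module} gives a module category of rank at most $D$, which contradicts the definition of $r$.\qed

\subsection{Proof of Theorem \ref{thm:spin}}

If the theorem fails, there is a sequence with one isolated level. The ground state $\xi$ is a vacuum. Up to phases, it is invariant under the translation and under $U_g^{\otimes N}$. We use the arcs $I,J,A,B$ above, with $\delta=\frac18$.

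Let $\alpha_g$ be the automorphism of $\Fc$ which conjugates by $U_g$ all the sites to the right of the point $2$. Let $\chi$ be obtained from $\xi$ by applying $U_g$ to these sites, up to the point $6$. On $\Fc$, it defines the pure state $\xi\circ\alpha_g^{-1}$. By \eqref{eq:dec} and the invariance of $\xi_A$, the vectors $\chi$ and $\xi$ have asymptotically the same state on $A\cup B$.

If the two pure states on $\Fc$ were inequivalent, their central supports would be orthogonal. Then $\me{\xi}{uv}{\chi}\to0$ for all bounded sequences $u$ on $I$ and $v$ on $J$. By Lemma~\ref{lem:string} with $\beta=0$ and by (F4), the two states on $A\cup B$ would be asymptotically orthogonal. This is a contradiction. So each $\alpha_g$ is implemented by a unitary $V_g$ in the irreducible representation of $\Fc$ defined by $\xi$, and $g\mapsto V_g$ is a projective representation.

We finish as in \cite{OT19,OTT21}. The translation by one site is an automorphism of $\Fc$ which preserves $\xi$. It is therefore implemented by a unitary $\Omega$. The operators $V_g'=\Omega V_g\Omega^\dag$ have the same cocycle as the $V_g$. They implement the action of $G$ on the same sites as $\alpha_g$, except for the first one, say $j$. So they commute with the operators on site $j$, and by irreducibility $V_g$ is proportional to $U_g^{(j)}V_g'$. The cocycle of $U$ is thus a coboundary, contrary to the hypothesis.\qed

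\section{Examples}
\label{sec:examples}

Let $b$ be a self-dual object with $d(b)=2\cos(\pi/h)$. On a module category, $b$ acts by a symmetric matrix of non-negative integers, with a positive eigenvector of eigenvalue $d(b)$. Each connected component of this matrix is then an ADE or tadpole diagram with Coxeter number $h$ \cite{GHJ89}. This bounds $r(\C)$ from below. For the four categories in the following table, the bound is attained by $\C$ itself.
\begin{center}
\begin{tabular}{c|cccc}
$\C$ & Fibonacci & Ising & TY$(\Zbb_3)$ & psu$(2)_5$\\
\hline
$h$ & $5$ & $4$ & $6$ & $7$\\
smallest diagram & $T_2$ & $A_3$ & $D_4$ & $T_3$\\
$r(\C)$ & $2$ & $3$ & $4$ & $3$
\end{tabular}
\end{center}

\paragraph{The Fibonacci chain.}
Take $a=\tau$. If the ground state of any finite-range deformation of the golden chain has $Y_\tau=d(\tau)$, then its gap is $O(\log^2N/N)$. The hypothesis cannot be removed. Let $N$ be odd, and take $H=-(e_1+e_3+\dots+e_{N-2})/d(\tau)$, where the $e_j$ are the TL generators. The terms are commuting projections, up to the sign. The ground space is isomorphic to $\Vh(1)$, which is one-dimensional, and the gap equals one. So the term $\Es-E_1$ is needed in \eqref{eq:main}.

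\paragraph{The Ising and three-state Potts chains.}
Take for $a$ the duality object $\nu$, and let $N$ be even. The space $\Vh(N)$ consists of two copies of a spin chain with $N/2$ spins. They are exchanged by the translation, which realises the Kramers--Wannier duality \cite{Ikhlef26}. A translation-invariant anyonic Hamiltonian is therefore a self-dual spin Hamiltonian, with every level doubled. The operator $Y_\nu^\dag Y_\nu$ is the sum of the operators of the group $\Zbb_2$ or $\Zbb_3$, so neutral states are symmetric. Since $r(\C)>2$, Theorem~\ref{thm:main} gives the following statement. \emph{A self-dual, finite-range Ising or three-state Potts chain with a neutral ground state has a second level within $O(\log^2N/N)$.} The critical Ising chain has a neutral ground state and a gap of exact order $1/N$, by its free-fermion solution. So the power of $N$ in \eqref{eq:main} is optimal.

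\paragraph{The psu$(2)_5$ and $A_n$ chains.}
For psu$(2)_5$, a symmetric ground state is one of at least three levels within $O(\log^2N/N)$. This holds for any $a$ and any interaction, including the non-critical TL model of \cite{Ikhlef26}. For $A_n$, with $h=n+1$, the number of such levels is at least $(h-1)/2$ if $h$ is odd. If $h$ is even it is at least $h/2+1$, except for $h=12,18,30$, where the diagrams $E_6,E_7,E_8$ give $6,7,8$.

\paragraph{Anomalous groups.}
Let $\C=\mathrm{Vec}_G^\omega$ for a finite group $G$ and a $3$-cocycle $\omega$, and let $a=\bigoplus_{g\in G}g$. Then $\Vh(N)=\Cbb[G]^{\otimes N}$ is an ordinary spin chain, and every vector is symmetric. The integer $r(\C)$ is the smallest index of a subgroup on which $\omega$ is cohomologically trivial \cite{Ostrik03}. Every anyonic Hamiltonian has that many levels within $O(\log^2N/N)$ of its ground state, with no further hypothesis.

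\paragraph{Half-integer spins.}
Theorem~\ref{thm:spin} applies to any translation-invariant, finite-range chain of half-integer spins which is invariant under the rotations by $\pi$ about three orthogonal axes. The XYZ chain with further-neighbour couplings is an example.

\section{Conclusion}

The topological operators of an anyon chain constrain its spectrum even when the interaction is not solvable. A symmetric ground state comes with at least as many low-lying levels as the smallest module category has simple objects, and these levels lie within $O(\log^2N/N)$. In particular, a symmetry with no fibre functor rules out a gap of order $N^{-z}$ with $z<1$ above a symmetric ground state.
\medskip

We have not reached the rate $O(1/N)$ suggested by CFT, and we do not know whether it holds in this generality. The two logarithms come from the factor $\ell$ in the base of \eqref{eq:poly}, which counts the positions in a word of the letters crossing a cut. The constants in Theorems~\ref{thm:main} and~\ref{thm:spin} are obtained by compactness and are not explicit. Finally, our results concern Hamiltonians. It would be interesting to extend them to the transfer matrices of face models with general weights.

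\appendix
\section{Standard facts}

\paragraph{(F1) Tensors of finite rank.}
Let $E,F$ be finite-dimensional normed spaces. Let $G\in E\otimes F$ have rank $n$, and suppose that $|(\lambda\otimes\lambda')(G)|\le\beta$ for all functionals $\lambda,\lambda'$ of norm at most one. Then $G=\sum_{i=1}^ne_i\otimes f_i$ with $\|e_i\|\le1$ and $\|f_i\|\le\beta$. To see this, take an Auerbach basis $(e_i)$ of the support of $G$ in $E$, and extend the dual basis to $E$ by the Hahn--Banach theorem.

\paragraph{(F2) The Haagerup norm.}
Let $M$ be a full matrix algebra and $L\in M^{\otimes k}$. The norm $\|L\|_h$ is the infimum of $\|x_1\|\cdots\|x_k\|$ over all expressions
\[
L=\sum_{j_1,\dots,j_{k-1}}(x_1)_{j_1}\otimes(x_2)_{j_1j_2}\otimes\dots\otimes(x_k)_{j_{k-1}}\,,
\]
where the $x_i$ are rectangular matrices over $M$. By the theorem of Christensen--Sinclair and Paulsen--Smith \cite[Chapter 5]{Pisier03}, every functional of norm at most one has the form
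\[
x_1\otimes\dots\otimes x_k\mapsto V_0(x_1\otimes\id)V_1\cdots(x_k\otimes\id)V_k\,.
\]
Here the identities act on auxiliary Hilbert spaces, and the $V_i$ are contractions.

\paragraph{(F3) Uhlmann's theorem.}
The fidelity $\|\sqrt\sigma\sqrt{\sigma'}\|_1$ of two positive matrices is the largest overlap between given purifications, over all contractions acting on the purifying spaces \cite[Chapter 3]{Watrous18}. In particular, if two states are at trace distance $o(1)$, then an isometry between the purifying spaces, the second enlarged if necessary, maps one purification to the other up to $o(1)$.

\paragraph{(F4) Distinguishing states.}
Let $\xi^1,\dots,\xi^m$ and $\eta^1,\dots,\eta^n$ be vectors in $\Hc_1\otimes\Hc_2$, such that $|\me{\xi^i}{\id\otimes v}{\eta^j}|\le\beta$ for all contractions $v$. Let $\sigma,\sigma'$ be the sums of the reduced density matrices on $\Hc_1$ of the two families. The projection $\es$ on the positive part of $\sigma-\sigma'$ satisfies
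\[
\sum_i\|(1-\es)\xi^i\|^2+\sum_j\|\es\eta^j\|^2\le mn\beta\,.
\]
Indeed, the left-hand side is $\frac12(\Tr\,\sigma+\Tr\,\sigma'-\|\sigma-\sigma'\|_1)$. By the Powers--St{\o}rmer inequality \cite[Chapter 3]{Watrous18}, this is at most $\|\sqrt\sigma\sqrt{\sigma'}\|_1$. One then applies (F3) to the purifications $\sum_i\xi^i\otimes|i\rangle$ and $\sum_j\eta^j\otimes|j\rangle$.

\paragraph{(F5) The Lieb--Robinson bound.}
Let $H$ be a nearest-neighbour Hamiltonian on a ring, with terms of norm at most one. Let $u,v$ act on two arcs which are separated by at least $\ell$ bonds on each side. Then for $|t|\le\ell/11$,
\[
\|[e^{itH}ue^{-itH},v]\|\le2\|u\|\|v\|\sum_{n\geq\ell}\frac{(4|t|)^n}{n!}\le4\|u\|\|v\|\left(\frac{11|t|}{\ell}\right)^\ell.
\]
This is the usual iteration \cite{LR72,NSY19}. The lengths of the arcs do not enter, because only two bonds leave any arc.

\end{document}
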